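\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\stm}[1]{\vskip.3cm\noindent{\sl #1}:}

\begin{document}

\title{Born Rule and Boundedly Contextual Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Gleason's theorem derives the Born rule from the requirement that an event have the same probability in every measurement containing it. The elementary derivation of Logiurato and Smerzi for pure states starts from the same requirement.

We show that much of the conclusion survives when probabilities may change with the measurement by any fixed factor $K$, however large. For a pure state in dimension $N\geq3$, an event of Born weight $t$ must have probability between $t^{1+\eta}$ and $t^{1-\eta}$, up to factors depending only on $K$, where $\eta=2\ln K/\ln\lfloor N^2/4\rfloor$. This exponent is optimal in every dimension. In infinite dimension, with no assumption on the state, all probabilities lie within a factor $K^7$ of the trace rule for one density operator. In finite dimension a constant-factor bound holds for arbitrary states up to an additive term of order $N^{\varepsilon-1}$ per outcome, and a term of order $1/N$ is unavoidable. No continuity, measurability or unitary covariance is assumed. Finally, we deduce the hypothesis from a bound on faster-than-light signalling, which need not be forbidden altogether.
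\end{abstract}

\maketitle

\section{Introduction}

The rule by which quantum amplitudes give probabilities entered the theory as a postulate \cite{Born}. Its best-known justification is the theorem of Gleason \cite{Gleason}. Let $\mathcal H$ be a separable complex Hilbert space of dimension $N$. A {\sl context} $B$ is an orthonormal basis, with phases ignored. An {\sl event} of $B$ is a projector $P$ onto the closed span of some vectors of $B$. Gleason's hypotheses can be put as follows:
\begin{enumerate}
\item Each context $B$ carries a probability distribution $p_B$. The probability $p_B(P)$ of an event is the sum over its outcomes.
\item If $P$ is an event of both $B$ and $B'$, then $p_B(P)=p_{B'}(P)$.
\end{enumerate}
The second hypothesis is the noncontextuality of probability (NP).

\stm{Gleason Theorem} If $N\geq3$, there is a density operator $\rho$ with $p_B(P)=\tr(\rho P)$ for all events.
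\vskip.3cm

Logiurato and Smerzi \cite{LS} gave an elementary derivation for a system in a pure state. They also argued that NP is implicit in the approaches of Deutsch \cite{Deutsch} and Zurek \cite{Zurek}, and they related it to changes of measurement resolution and to no-signalling. Other work has simplified Gleason's proof \cite{Piron,CKM}, extended the theorem to von Neumann algebras \cite{Christensen,BW}, and reached $N=2$ by admitting more measurements \cite{Busch,CFMR,WW}. All these results keep NP exact.

Some relaxations of NP have been studied. Montina and Wolf \cite{MW} require it only on open sets of measurements and obtain a local trace formula. Tai {\it et al.} \cite{Tai} replace probabilities by intervals. Kania \cite{Kania} applies the Kalton--Roberts theorem \cite{KR} to nearly additive states, one Boolean block at a time. In fixed dimension, compactness arguments like those of Ref.~\cite{Pitowsky} can treat sufficiently small violations of NP, with conclusions in absolute error. Particular alternatives, such as powers of the amplitudes other than the square, are known to allow signalling \cite{Aaronson,BBJ}. To our knowledge, it has not been determined what an arbitrary assignment must look like when it violates NP by a large but finite factor.

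We therefore replace NP by {\sl bounded contextuality} (BC): for some finite $K\geq1$,
\begin{equation}\label{BC}
p_B(P)\leq K\,p_{B'}(P)
\end{equation}
whenever $P$ is an event of both $B$ and $B'$. The inequality has the form used in differential privacy \cite{DP}. It limits the evidence that an event can give about the measurement in which it occurred. NP is the case $K=1$. For $K=100$, the same event may have probability $0.01$ in one context and $0.99$ in another, so BC is not a small perturbation of NP.

In Section II we show that, for a pure state and every $N\geq3$, BC forces the Born rule up to a constant factor and an explicit change of exponent. The theorem of Ref.~\cite{LS} follows at $K=1$. In Section III we drop the assumption of a pure state. In infinite dimension, BC turns out to be equivalent to the trace rule up to a constant factor, and we also give a finite-dimensional version. In Section IV we prove that the exponent of Section II is optimal. Section V relates BC to signalling. Gleason's theorem is not used in any proof.

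\section{Born rule as a theorem from bounded contextuality}

We work with the following assumptions.

\stm{Postulate I} Each context $B$ carries a probability distribution $p_B$. We call the family of these distributions an {\sl assignment}.

\stm{Postulate II} The assignment satisfies Eq.~(\ref{BC}).

\stm{Postulate III} There is a unit vector $\psi$, the state of the system, with $p_B(\psi)=1$ in some context containing $\psi$.
\vskip.3cm

In Ref.~\cite{LS}, probability is also treated as a function of the components of $\psi$, the same for every basis. We make no such covariance assumption. The dependence of $p_B$ on $B$ need not even be measurable. For finite $N\geq3$, put
\begin{equation}\label{eta}
\lambda=\sqrt{\lfloor N^2/4\rfloor}\,,\qquad \eta=\frac{\ln K}{\ln\lambda}\,.
\end{equation}

\stm{Theorem 1} Let $3\leq N<\infty$ and assume Postulates I--III. For every context $B$ and every event $P$ of $B$ with Born weight $t=\langle\psi|P|\psi\rangle>0$,
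\begin{equation}\label{main1}
K^{-11}\,(t/32)^{1+\eta}\leq p_B(P)\leq K^{11}\,(32\,t)^{1-\eta}\,.
\end{equation}
If $t=0$, then $p_B(P)=0$. If $K=1$, then $p_B(P)=t$ for all events.
\vskip.3cm

In particular, all events with $t\geq N^{-a}$ obey the Born rule up to a factor depending only on $K$ and $a$.

The proof needs three lemmas. The first two use only Postulates I and II, and allow $N=\infty$. For a unit vector $x$, define
\begin{equation}
f(x)=\sup_{B\ni x}p_B(x)\in[0,1]\,.
\end{equation}

\stm{Lemma 1} For $x\in B$ we have $f(x)/K\leq p_B(x)\leq f(x)$. Hence $f$ sums to at most $K$ on any orthonormal family. If $\{e_i\}$ and $\{e'_j\}$ are finite orthonormal families and every $e_i$ lies in the span of $\{e'_j\}$, then
\begin{equation}\label{frame}
\sum_i f(e_i)\leq K^2\sum_j f(e'_j)\,.
\end{equation}

\stm{Proof} The first statement is Eq.~(\ref{BC}) for events of rank one. Let $P$ project onto the span of $\{e'_j\}$. Choose contexts $B\supseteq\{e_i\}$ and $B'\supseteq\{e'_j\}$ that both have $P$ as an event. Then
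\[
\sum_i f(e_i)\leq Kp_B(P)\leq K^2p_{B'}(P)\leq K^2\sum_j f(e'_j)\,.\quad\Box
\]

Call a subspace $Z$ {\sl $\delta$-dark} if $f(z)\leq\delta$ for every unit vector $z\in Z$. The next lemma is a version of Piron's descent argument \cite{Piron,CKM} with a fixed number of steps.

\stm{Lemma 2} Let $\psi$ be any unit vector, and write $t(x)=|\langle\psi|x\rangle|^2$. Let $Z\perp\psi$ be $\delta$-dark, with $\dim Z\geq2$. If $x,y$ are unit vectors of $\mathbb C\psi\oplus Z$ and $0<t(y)\leq t(x)/16$, then
\begin{equation}
f(y)\leq K^8\,\big(f(x)+4\delta\big)\,.
\end{equation}

\stm{Proof} For $u\in Z$, let $[u]$ be the ray through $\psi+u$. Suppose that $u$ is the orthogonal projection of $u'\in Z$ onto a line of $Z$. Then $u'-u$ belongs to $Z$ and is orthogonal to $\psi+u$. Since $\psi+u'=(\psi+u)+(u'-u)$, Lemma 1 gives
\begin{equation}\label{step}
f([u'])\leq K^2\big(f([u])+\delta\big)\,.
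\end{equation}
Write $x=[v]$ and $y=[v']$. From $\|v\|^2=1/t(x)-1$ and $\|v'\|^2=1/t(y)-1$ we get $\|v'\|\geq4\|v\|$. By Eq.~(\ref{step}), it suffices to obtain $v$ from $v'$ by four projections.

Choose orthonormal $e,e'\in Z$ such that $v\in\mathbb Ce$ and $v'$ lies in their span. For a suitable phase $\omega$, the projection of $v'$ onto $(e+\omega e')/\sqrt2$ has norm at least $\|v'\|/\sqrt2$. Projecting the result onto $e'$ gives $\beta e'$, with $|\beta|\geq\|v'\|/2\geq2\|v\|$. Now project onto $\cos\theta\,e+\omega'\sin\theta\,e'$, with $|\omega'|=1$, and then onto $e$. The result is $\overline{\omega'}\beta\sin\theta\cos\theta\,e$, which equals $v$ for suitable $\theta$ and $\omega'$. $\Box$
\vskip.3cm

For the rest of this section, assume the hypotheses of Theorem 1. The event $1-|\psi\rangle\langle\psi|$ has probability zero in one context, and hence in every context containing $\psi$. Each unit vector orthogonal to $\psi$ belongs to such a context. Thus $\psi^\perp$ is $0$-dark.

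\stm{Lemma 3} For every $s\in(0,1]$ there are unit vectors $y_+$ and $y_-$ with weights $t(y_\pm)\in(s/2,s]$ such that
\begin{equation}\label{calib}
f(y_+)\leq K^2s^{1-\eta}\,,\qquad f(y_-)\geq\frac{s^{1+\eta}}{2K}\,.
\end{equation}

\stm{Proof} For $s=1$ take $y_\pm=\psi$. Let $s<1$. Call a context a {\sl $k$-split} if it contains $k$ vectors of equal positive weight and a further $N-1-k$ vectors of weight zero.

Let $B$ be a $k$-split, let $x$ be one of its $k$ vectors, and let $1\leq k'\leq N-k$. Let $E$ be the span of $x$ and $k'-1$ vectors of $B$ of weight zero. Then $p_B(E)=p_B(x)$. The discrete Fourier transform of this basis of $E$ is an orthonormal basis $x_1,\dots,x_{k'}$ with $t(x_i)=t(x)/k'$. Since $E^\perp\cap\psi^\perp$ has dimension at least $N-1-k'$, these vectors extend to a $k'$-split $B'$. Applying Eq.~(\ref{BC}) to $E$ gives
\begin{equation}\label{mean}
\frac1K\,\frac{p_B(x)}{t(x)}\leq\frac1{k'}\sum_{i=1}^{k'}\frac{p_{B'}(x_i)}{t(x_i)}\leq K\,\frac{p_B(x)}{t(x)}\,.
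\end{equation}

Start with $x=\psi$ and $k_0=1$. Repeat the construction with $k_1,k_2,\dots$ equal alternately to $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. The products $M_j=k_1\cdots k_j$, with $M_0=1$, satisfy $M_j\geq\lambda^j$. Stop at the first $j$ with $M_j\geq1/s$, and in this last step replace $k_j$ by $\lceil1/(sM_{j-1})\rceil\leq k_j$. The final weight $T$ then lies in $(s/2,s]$. Also $\lambda^{j-1}<1/s$, so $K^j\leq Ks^{-\eta}$.

If we always continue with the least probable $x_i$, Eq.~(\ref{mean}) shows that the final vector $y_+$ has probability at most $K^jT$ in the final context. If we always continue with the most probable, the final vector $y_-$ has probability at least $K^{-j}T$. Lemma 1 now gives Eq.~(\ref{calib}). $\Box$

\stm{Proof of Theorem 1} The case $t=0$ follows because $\psi^\perp$ is $0$-dark. For $t>0$, the vector $x=P\psi/\sqrt t$ has weight $t$, and its orthogonal complement in the range of $P$ lies in $\psi^\perp$. So $P$ and $x$ have equal probability in any context having both as events. It follows that
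\begin{equation}\label{Px}
K^{-2}f(x)\leq p_B(P)\leq Kf(x)\,.
\end{equation}

Take $s=t/16$ in Lemma 3. Lemma 2, with $Z=\psi^\perp$, gives
\[
f(x)\geq K^{-8}f(y_-)\geq K^{-9}(t/32)^{1+\eta}\,.
\]
With Eq.~(\ref{Px}), this is the lower bound. If $t\leq1/32$, take $s=32t$. Then $t(y_+)>16t$, so
\[
f(x)\leq K^8f(y_+)\leq K^{10}(32t)^{1-\eta}\,,
\]
which gives the upper bound. If $t>1/32$, the right side of Eq.~(\ref{main1}) exceeds $1$, because $\lambda\geq\sqrt2$ implies $32^\eta\leq K^{10}$.

Finally, let $K=1$. Let $c\leq1$ be the largest constant such that $p\geq ct$ on all events. If $c<1$, then $(p-ct)/(1-c)$ also satisfies Postulates I--III with $K=1$. By Eq.~(\ref{main1}) it is at least $t/32$, which contradicts the choice of $c$. Hence $p\geq t$. Both sides sum to $1$ over each basis, so $p=t$. $\Box$

\section{Bounded contextuality for mixed and entangled states}

A system entangled with its surroundings need not satisfy Postulate III. We now discard that postulate, so a density operator has to be constructed from the assignment itself.

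\stm{Theorem 2} Let $N=\infty$ and assume Postulates I and II. There is a density operator $\rho$ such that, for every context $B$ and every event $P$ of $B$,
\begin{equation}\label{main2}
K^{-7}\tr(\rho P)\leq p_B(P)\leq K^{7}\tr(\rho P)\,.
\end{equation}
\vskip.1cm

Conversely, an assignment within a factor $D$ of a trace rule satisfies BC with $K=D^2$. Theorem 2 therefore characterizes BC in infinite dimension. At $K=1$ it is Gleason's theorem for that case.

We write $\Pi_x=|x\rangle\langle x|$. The first step is to find a substitute for the dark subspace $\psi^\perp$.

\stm{Lemma 4} In any dimension and for every $\delta>0$, there is a $\delta$-dark subspace of codimension at most $K/\delta$.

\stm{Proof} By Lemma 1, an orthonormal family on which $f>\delta$ has at most $K/\delta$ members. Take the orthogonal complement of a maximal such family. $\Box$
\vskip.3cm

The next lemma compares families that need not be orthogonal. It uses Naimark dilation, the standard link between bases and generalized measurements; compare Refs.~\cite{Busch,CFMR,BKN}. Each change of basis costs a factor $K^2$, so the point is to use only three changes, whatever the size of the families.

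\stm{Lemma 5} Let $N=\infty$. Let $x_i,y_j$ be finitely many unit vectors, and let $a_i,b_j\geq0$. If $\sum_ia_i\Pi_{x_i}\leq\sum_jb_j\Pi_{y_j}$, then
\begin{equation}\label{compare}
\sum_ia_if(x_i)\leq K^6\sum_jb_jf(y_j)\,.
\end{equation}

\stm{Proof} It suffices to treat coefficients equal to $1$, with repeated vectors allowed. Indeed, we can then take $\lfloor Ma_i\rfloor$ copies of $x_i$ and $\lceil Mb_j\rceil$ copies of $y_j$, divide by $M$, and let $M\to\infty$. So let
\[
\sum_{i=1}^n\Pi_{x_i}\leq\sum_{j=1}^m\Pi_{y_j}\,.
\]
By doubling both lists, we may assume $m\geq2$.

All these vectors lie in $\mathcal H_0=\operatorname{span}\{y_j\}$. Let $X:\mathbb C^n\to\mathcal H_0$ and $Y:\mathbb C^m\to\mathcal H_0$ have columns $x_i$ and $y_j$. Since $XX^\dagger\leq YY^\dagger$, the map $Y^\dagger\xi\mapsto X^\dagger\xi$ is a well-defined contraction. Hence $X=YT$ for some $T$ with $\|T\|\leq1$. Also $Y^\dagger Y\leq m$, because its trace is $m$.

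Put $\mathcal A=\mathbb C^m\oplus\mathbb C^n$. The maps
\begin{align*}
\tilde Y&=(Y/\sqrt m)\oplus(1-Y^\dagger Y/m)^{1/2}\oplus0\,,\\
\tilde X&=\tilde YT+\big(0\oplus0\oplus(1-T^\dagger T)^{1/2}\big)
\end{align*}
are isometries into $\mathcal H_0\oplus\mathcal A$. Their columns form two orthonormal families,
\[
\tilde x_i=x_i/\sqrt m+w_i\,,\qquad \tilde y_j=y_j/\sqrt m+w'_j\,,
\]
where $w_i,w'_j\in\mathcal A$ have squared norm $1-1/m$. Each $\tilde x_i$ lies in the orthogonal sum of $\operatorname{span}\{\tilde y_j\}$ and the summand $\mathbb C^n$.

Fix $\delta>0$. By Lemma 4, we can identify $\mathcal A\otimes\mathbb C^{m-1}$ with a $\delta$-dark subspace of $\mathcal H$ orthogonal to $\mathcal H_0$. Let $s_1,\dots,s_m\in\mathbb C^{m-1}$ be the unit vertices of a regular simplex, so that $\langle s_k|s_l\rangle=-1/(m-1)$ for $k\neq l$. Define isometries $J_k:\mathcal H_0\oplus\mathcal A\to\mathcal H$ by
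\[
J_k(\xi+w)=\xi+w\otimes s_k\,.
\]
For $k\neq l$,
\[
\langle J_k\tilde x_i|J_l\tilde x_i\rangle=\frac1m-\frac{1-1/m}{m-1}=0\,.
\]
Thus, for fixed $i$, the vectors $J_k\tilde x_i$ are an orthonormal basis of the $m$-dimensional space $\mathbb Cx_i\oplus(w_i\otimes\mathbb C^{m-1})$. The same holds for each $y_j$.

We apply Eq.~(\ref{frame}) at fixed $i$, at fixed $k$ and at fixed $j$:
\begin{align*}
f(x_i)&\leq K^2\sum_kf(J_k\tilde x_i)\,,\\
\sum_if(J_k\tilde x_i)&\leq K^2\Big(\sum_jf(J_k\tilde y_j)+n\delta\Big)\,,\\
\sum_kf(J_k\tilde y_j)&\leq K^2\big(f(y_j)+(m-1)\delta\big)\,.
\end{align*}
Summing and combining these inequalities gives
\[
\sum_if(x_i)\leq K^6\Big(\sum_jf(y_j)+m(m+n)\delta\Big)\,.
\]
Now let $\delta\to0$. $\Box$

\stm{Lemma 6} Let $\nu\geq0$ be a bounded function on the rays of $\mathcal H$, in any dimension. Suppose that $\sum_ia_i\nu(x_i)\leq D\sum_jb_j\nu(y_j)$ for all finite sums with $a_i,b_j\geq0$ and $\sum_ia_i\Pi_{x_i}=\sum_jb_j\Pi_{y_j}$. Then there is a bounded operator $\sigma\geq0$ such that, for all unit vectors $x$,
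\begin{equation}
\nu(x)/D\leq\langle x|\sigma|x\rangle\leq\nu(x)\,.
\end{equation}

\stm{Proof} This is a standard separation argument. For a Hermitian operator $A$ of finite rank, let
\[
q(A)=\inf\Big\{\sum_jb_j\nu(y_j)-\frac1D\sum_ia_i\nu(x_i)\Big\}\,,
\]
where the infimum runs over all finite representations $A=\sum_jb_j\Pi_{y_j}-\sum_ia_i\Pi_{x_i}$ with $a_i,b_j\geq0$. By hypothesis, $q(0)=0$. Adding a fixed representation of $-A$ shows that $q(A)>-\infty$. The function $q$ is subadditive and positively homogeneous, so the Hahn--Banach theorem gives a real linear functional $\varphi\leq q$. Evaluating at $\pm\Pi_x$ yields $\nu(x)/D\leq\varphi(\Pi_x)\leq\nu(x)$.

Extend $\varphi$ complex linearly. The form $(\xi,\zeta)\mapsto\varphi(|\zeta\rangle\langle\xi|)$ is sesquilinear, positive and bounded, so it equals $\langle\xi|\sigma|\zeta\rangle$ for some bounded $\sigma\geq0$. $\Box$

\stm{Proof of Theorem 2} By Lemma 5, Lemma 6 applies with $\nu=f$ and $D=K^6$. Put $\sigma'=\sigma/K$. Lemma 1 gives, for $x\in B$,
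\[
\langle x|\sigma'|x\rangle\leq p_B(x)\leq K^7\langle x|\sigma'|x\rangle\,.
\]
Summing over the outcomes of $P$, we get $\tr(\sigma'P)\leq p_B(P)\leq K^7\tr(\sigma'P)$. For $P=1$ this says that $K^{-7}\leq\tr\sigma'\leq1$. Hence $\rho=\sigma'/\tr\sigma'$ satisfies Eq.~(\ref{main2}). $\Box$
\vskip.3cm

Suppose that $\mathcal H=\mathcal H_S\otimes\mathcal H_E$, where the environment is infinite dimensional and BC holds on the whole space. Applied to events $P\otimes1$, Eq.~(\ref{main2}) gives the trace rule for $\tr_E\rho$ within a factor $K^7$. This covers every subsystem, including a qubit.

If the whole space has finite dimension, Eq.~(\ref{main2}) fails for every choice of constant. To see this, take orthonormal $e_1,e_2$ and put $x_\pm=(\sqrt3\,e_1\pm e_2)/2$. A context contains at most one of these two rays. Give them probability zero, and make all other outcomes of each context equally likely. Any other event of rank $k\geq1$ has probability $k/N$, $k/(N-1)$ or, if $k\geq2$, possibly $(k-1)/(N-1)$. So BC holds with $K=2$.

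Suppose that, for some $\rho$, some $D\geq1$ and some $\theta\geq0$, all outcomes of this assignment satisfy
\[
\langle x|\rho|x\rangle\leq D\big(p_B(x)+\theta\big),\quad p_B(x)\leq D\big(\langle x|\rho|x\rangle+\theta\big).
\]
Since $\Pi_{e_2}\leq2(\Pi_{x_+}+\Pi_{x_-})$, we get $\langle e_2|\rho|e_2\rangle\leq4D\theta$. But $p_B(e_2)\geq1/N$, so
\begin{equation}\label{floor}
\theta\geq\frac1{5D^2N}\,.
\end{equation}
An additive term is therefore necessary. A slightly larger one is sufficient.

\stm{Theorem 3} There is an absolute constant $c$ with the following property. Let $N<\infty$, assume Postulates I and II, and let $r$ be an integer with $2\leq r\leq N/4$. Then there is a density operator $\rho$ such that, for all events,
\begin{equation}\label{main3}
\tr(\rho P)-2\theta_P\leq p_B(P)\leq D\,\big(\tr(\rho P)+\theta_P\big)\,,
\end{equation}
where $\theta_P=(r/N)\rk P$ and $D=(2K)^{c\ln N/\ln r}$.
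\vskip.3cm

The proof is in Appendix \ref{app}. For fixed $\varepsilon\in(0,1)$ and large $N$, the choice $r=\lceil N^\varepsilon\rceil$ gives $D\leq(2K)^{c/\varepsilon}$, independently of $N$. The additive term per outcome is then of order $N^{\varepsilon-1}$. By Eq.~(\ref{floor}), the power of $N$ is optimal up to $\varepsilon$.

It matters that BC refers to events and not only to single outcomes. Fix a unit vector $\psi$ and a ray $x_0\perp\psi$. Let $p_B(x)$ be proportional to $|\langle\psi|x\rangle|^2$, except that $x_0$ receives weight $1$. Single-outcome probabilities then vary by at most a factor $2$. Yet for $N\geq3$ the rays of probability zero do not form a subspace, so no trace rule is within a constant factor.

\section{Bounded contextuality and resolution of the measurement}

Ref.~\cite{LS} interprets NP as invariance under a change of resolution; see also Ref.~\cite{Rubin}. In the same terms, BC allows each such change to alter a probability by a factor $K$. Lemma 3 shows that two changes can divide a Born weight by $\lambda^2=\lfloor N^2/4\rfloor$. About $\ln(1/t)/\ln\lambda$ changes are then enough to reach weight $t$, and the accumulated factor is $t^{-\eta}$. We now show that no argument can give a better exponent.

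\stm{Theorem 4} Let $3\leq N<\infty$, let $\psi$ be a unit vector, and let $\gamma>-1$ with $\gamma\neq0$. There is an assignment satisfying Postulates I--III with $K=\lambda^{|\gamma|}$ such that
\begin{equation}\label{sharp}
C^{-1}t^{1+\gamma}\leq p_B(P)\leq C\,t^{1+\gamma}
\end{equation}
for all events of sufficiently small Born weight $t$. Here $C$ depends only on $N$ and $\gamma$.
\vskip.3cm

Taking $\gamma=\eta$ shows that the lower exponent in Eq.~(\ref{main1}) is optimal. If $\eta<1$, taking $\gamma=-\eta$ does the same for the upper exponent. If $\eta\geq1$, we can let $\gamma$ approach $-1$, so no upper bound by a positive power of $t$ holds.

\stm{Proof} Fix a small $\tau>0$, to be chosen at the end. For $b\geq1$, define
\begin{equation}
h_b(t)=\int_0^t\Big(\min\Big\{1,\frac{u}{b\tau}\Big\}\Big)^\gamma du=b\,h_1(t/b)\,.
\end{equation}
The function $h_1$ is concave for $\gamma<0$ and convex for $\gamma>0$. To treat both cases together, let $\preceq$ mean $\leq$ when $\gamma<0$ and $\geq$ when $\gamma>0$. Put $g(u)=h_1(u)/u$, so that $h_b(t)=t\,g(t/b)$. We use four facts.

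(i) If $0<u\leq u'$, then $g(u')\preceq g(u)$. Hence $h_b\preceq h_{b'}$ for $b\leq b'$.

(ii) By Jensen's inequality, $\sum_{j=1}^kh_b(t_j)\preceq h_{kb}(\sum_jt_j)$.

(iii) For $t>0$, the ratio $h_{\lambda b}(t)/h_b(t)$ lies between $1$ and $\lambda^{-\gamma}$, since this is true of the integrands.

(iv) $|h_b(t)-t|\leq b\tau|\gamma|/(1+\gamma)$.

Given a context, order its Born weights as $t_1\leq\dots\leq t_N$, breaking ties arbitrarily. For $S\subseteq\{1,\dots,N-1\}$, write $t(S)=\sum_{j\in S}t_j$, and similarly $p(S)$. Set
\[
b(S)=\max\{1,|S|/\lambda\}\,.
\]
Since $\lambda\geq(N-1)/2$, we have $b(S)\leq2$.

Define $p_1,\dots,p_{N-1}$ in this order. Let $p_i$ be the greatest, with respect to $\preceq$, of the numbers
\[
h_{b(S)}\big(t(S)\big)-p\big(S\setminus\{i\}\big)\,,
\]
where $S$ runs over the sets with largest element $i$. Let $S_i$ be a set attaining it. Outcomes of weight zero come first and receive $p_i=0$. We claim that every $T\subseteq\{1,\dots,N-1\}$ satisfies
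\begin{equation}\label{window}
h_{b(T)}\big(t(T)\big)\preceq p(T)\preceq h_{\lambda b(T)}\big(t(T)\big)\,.
\end{equation}
The left relation holds by construction, with equality for $T=S_i$. In particular, $h_1(t_j)\preceq p_j$.

For the right relation, we first show that
\begin{equation}\label{sub}
p(S')\preceq h_{b(S_i)}\big(t(S')\big)\quad\text{if }i\in S'\subseteq S_i\,.
\end{equation}
Both sides vanish if $t(S_i)=0$. Otherwise put $b=b(S_i)$ and $\kappa=g(t(S_i)/b)$, so that $p(S_i)=\kappa\,t(S_i)$. Every $j\in S_i\setminus\{i\}$ has $t_j\leq t_i$, and therefore $t_j\leq t(S_i)/2\leq t(S_i)/b$. By (i), $\kappa t_j\preceq h_1(t_j)\preceq p_j$. Subtracting these relations for $j\in S_i\setminus S'$, and using (i) again, we obtain
\[
p(S')\preceq\kappa\,t(S')\preceq h_b\big(t(S')\big)\,.
\]
This is Eq.~(\ref{sub}). It shows that $p_i$ lies between $h_1(t_i)$ and $h_{b(S_i)}(t_i)$, so $p_i\geq0$.

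Now let $T$ be nonempty, and choose $i\in T$ with $b=b(S_i)$ as large as possible. Then $p_j\preceq h_b(t_j)$ for all $j\in T$. If $b=1$, (ii) gives $p(T)\preceq h_{|T|}(t(T))$, and $|T|\leq\lambda b(T)$. If $b>1$, then $b=s/\lambda$ with $s=|S_i|$. Divide $T$ into $T\cap S_i$ and at most $N-1-s$ singletons. Equation~(\ref{sub}) with (i) and (ii) gives
\[
p(T)\preceq h_{(N-s)b}\big(t(T)\big)\,,
\]
and $(N-s)b=s(N-s)/\lambda\leq\lambda\leq\lambda b(T)$. In both cases (i) completes the proof of Eq.~(\ref{window}).

Finally, set $p_N=1-\sum_{i<N}p_i$. By Eq.~(\ref{window}) and (iv), every event not containing outcome $N$ satisfies
\[
|p-t|\leq\epsilon\,,\qquad\epsilon=N\tau|\gamma|/(1+\gamma)\,.
\]
Taking complements extends this to all events. Choose $\tau<1/N$ so small that $N\epsilon<1$ and $(1+N\epsilon)/(1-N\epsilon)\leq K$. Since $t_N\geq1/N$, we have $p_N>0$. Equation~(\ref{BC}) then holds for all events with $t\geq1/N$.

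An event with $t<1/N$ never contains outcome $N$, so Eq.~(\ref{window}) applies to it in every context. The two bounds depend only on its rank and its Born weight. By (iii), they differ by at most a factor $K$. This proves BC.

If $\psi$ belongs to the context, all other weights vanish and $p_N=1$, so Postulate III holds. For $t\leq\tau$ we have $h_b(t)=t^{1+\gamma}/[(1+\gamma)(b\tau)^\gamma]$, and Eq.~(\ref{window}) gives Eq.~(\ref{sharp}). $\Box$
\vskip.3cm

Theorems 1 and 4 together determine how much contextuality is needed to change the Born exponent. For $q>0$, the least $K$ for which rare outcomes of a pure state can have probabilities of order $|\langle x|\psi\rangle|^q$ is exactly
\begin{equation}\label{price}
K_{\min}=\lfloor N^2/4\rfloor^{|q-2|/4}\,.
\end{equation}
For any $q\neq2$, this grows exponentially with the number of qubits.

\section{Bounded contextuality and faster-than-light signalling}

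Following the idealization of Ref.~\cite{LS}, suppose that for any projector $P$ an apparatus can send the range of $P$ and its orthogonal complement to two spacelike separated regions. An observer in each region chooses a basis of the subspace sent there. The two choices together form the context. Each observer sees whether or not the system is detected locally.

\stm{Theorem 5} Suppose that, in every such arrangement, a change of the distant basis alters the probabilities of local detection and of local nondetection by at most a factor $R$. Then BC holds with $K=R^2$.

\stm{Proof} Let $P$ be an event of $B=B_1\cup B_2$ and of $B'=B'_1\cup B'_2$, where $B_1$ and $B'_1$ span its range. Put $B''=B_1\cup B'_2$. For the first observer, $P$ is a detection, and $B$ differs from $B''$ only in the distant choice. Hence $p_B(P)\leq R\,p_{B''}(P)$. For the second observer, $P$ is a nondetection, and $B''$ differs from $B'$ only in the distant choice. Hence $p_{B''}(P)\leq R\,p_{B'}(P)$. $\Box$
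\vskip.3cm

The case $R=1$ is the no-signalling argument of Ref.~\cite{LS}. For general $R$, Theorem 2 yields an alternative in infinite dimension. Either an assignment produces signals with unbounded likelihood ratios, or it lies within a finite factor, at most $R^{14}$, of a trace rule. Unlike the signalling results of Refs.~\cite{Aaronson,BBJ}, this presupposes no formula for the modified probabilities.

\section{Concluding remarks}

Exact noncontextuality fixes the exact Born probabilities, but their order of magnitude follows from much less. In infinite dimension, any finite bound on the ratio of probabilities between contexts forces the trace rule up to a constant factor, even for arbitrarily rare events. For pure states in finite dimension the exponent can change, and Eq.~(\ref{price}) gives the exact cost of that change.

Two quantitative questions remain. We do not claim that the power $7$ in Theorem 2 is optimal. We also do not know whether Theorem 3 can hold with both a dimension-independent factor and an additive term of order $1/N$ per outcome.

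\appendix
\section{}\label{app}

We prove Theorem 3. Here $A\lesssim A'$ means $A\leq(2K)^{c'}A'$ for some absolute constant $c'$. Put $\delta=2K/N$. Lemma 4 gives a $\delta$-dark subspace $Z_0$ of dimension at least $N/2$. Extend $f$ to all vectors by $F(\xi)=\|\xi\|^2f(\xi/\|\xi\|)$ and $F(0)=0$.

\stm{Step 1} Let $Z\subseteq Z_0$ have dimension at least $N/4$. Let $y=\xi+z$ be a unit vector with $\xi\perp Z$ and $z\in Z$. We show that
\begin{equation}\label{A1}
f(y)\lesssim F(\xi)+\frac1N\,,\qquad F(\xi)\lesssim f(y)+\frac1N\,.
\end{equation}
This is clear if $\xi=0$. Otherwise put $t=\|\xi\|^2$, $\psi=\xi/\sqrt t$ and $M=\lceil N/4\rceil$. For $1\leq m\leq M$, take the Fourier transform of $\psi$ and $m-1$ orthonormal vectors of $Z$. The resulting vectors $x_1,\dots,x_m$ have weight $1/m$ with respect to $\psi$. By Lemma 1,
\begin{equation}\label{A2}
K^{-2}f(\psi)\leq\sum_kf(x_k)\leq K^2\big(f(\psi)+m\delta\big)\,.
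\end{equation}

For the first bound in Eq.~(\ref{A1}), if $t>1/16$, use $f(y)\leq K^2(f(\psi)+\delta)$. If $t\leq1/16$, take $m=\min\{\lfloor1/(16t)\rfloor,M\}$. Then $16t\leq1/m\leq32t+4/N$. Apply Lemma 2 to $y$ and to the $x_k$ with least $f(x_k)$. With Eq.~(\ref{A2}) and $f\leq1$, this gives
\[
f(y)\lesssim f(\psi)/m+\delta\lesssim tf(\psi)+1/N\,.
\]

For the second bound, if $t<64/N$, use $F(\xi)\leq t$. Otherwise take $m=\lceil16/t\rceil\leq M$. Lemma 2 gives $f(x_k)\leq K^8(f(y)+4\delta)$ for every $k$. Since $mt\leq17$, Eq.~(\ref{A2}) gives $tf(\psi)\lesssim f(y)+1/N$.

\stm{Step 2} Let $\xi_1,\dots,\xi_r$ satisfy $\sum_i\|\xi_i\|^2=1$. Let $W$ be an $r\times r$ unitary matrix, and put $\xi'_j=\sum_iW_{ji}\xi_i$. The subspace $Z$ of $Z_0$ orthogonal to all $\xi_i$ has dimension at least $N/4\geq r$. The Gram matrix $G$ of the $\xi_i$ satisfies $G\leq1$, so we can choose $z_i\in Z$ with Gram matrix $1-G$.

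The vectors $\xi_i+z_i$ are orthonormal, and $W$ takes them to an orthonormal basis $\xi'_j+z'_j$ of the same subspace. Equations~(\ref{frame}) and (\ref{A1}) give
\[
\sum_jF(\xi'_j)\lesssim\sum_iF(\xi_i)+r/N\,.
\]
Define $\nu_0(\xi)=F(\xi)+(r/N)\|\xi\|^2$. By homogeneity, all $r$-tuples satisfy
\begin{equation}\label{A3}
\sum_j\nu_0(\xi'_j)\leq\Gamma_0\sum_i\nu_0(\xi_i)\,,\qquad1\leq\Gamma_0\lesssim1\,.
\end{equation}

\stm{Step 3} We replace $\nu_0$ by a measurable function. Apply Eq.~(\ref{A3}) to $(\zeta,\xi-\zeta,0,\dots,0)$, with a Hadamard matrix acting on the first two entries. Since $\nu_0\leq2\|\cdot\|^2$, we get
\[
\nu_0(\xi)\leq2\Gamma_0\big(\nu_0(\zeta)+2\|\xi-\zeta\|^2\big)\,.
\]
Put $\nu(\xi)=\inf_\zeta(\nu_0(\zeta)+2\|\xi-\zeta\|^2)$. This is an infimum of continuous functions of $\xi$, so it is upper semicontinuous and hence Borel measurable. It satisfies $\nu(a\xi)=|a|^2\nu(\xi)$ and
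\begin{equation}\label{A4}
\nu_0/(2\Gamma_0)\leq\nu\leq\nu_0\,.
\end{equation}
Thus Eq.~(\ref{A3}) holds for $\nu$ with constant $\Gamma=2\Gamma_0^2$.

\stm{Step 4} We use Gaussian averaging, as in Kwapie\'n's characterization of Hilbert space \cite{Kwapien}. Let $k=\lceil2\ln N/\ln r\rceil$ and $n=r^k\geq N^2$. Let $W$ be the $k$th tensor power of the $r\times r$ Fourier matrix. All its entries have modulus $n^{-1/2}$. Both $W$ and $W^{-1}$ are products of $k$ matrices, each of which is a direct sum of $r\times r$ unitaries after reordering the indices. Hence applying $W$ to an $n$-tuple changes the sum of $\nu$ by at most a factor $\Gamma^k$ in either direction.

Let $A=\sum_{i=1}^n|\xi_i\rangle\langle\xi_i|$, and let $g_i$ be independent standard complex Gaussian variables. The law of $G_A=\sum_ig_i\xi_i$ depends only on $A$. Apply $W$ to the tuple $(g_i\xi_i)$. Each output vector has the law of $n^{-1/2}G_A$. Taking expectations gives
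\begin{equation}\label{A5}
\Gamma^{-k}\,\mathbb E\,\nu(G_A)\leq\sum_i\nu(\xi_i)\leq\Gamma^k\,\mathbb E\,\nu(G_A)\,.
\end{equation}
Padding with zero vectors covers decompositions of $A$ with fewer than $n$ terms.

Now take any finite decomposition $A=\sum_ia_i\Pi_{x_i}$ with $a_i\geq0$. With $A$ and the $x_i$ fixed, the admissible coefficient vectors form a compact polytope. Its vertices have at most $N^2$ nonzero entries, because the Hermitian matrices have real dimension $N^2$. By linearity, $\sum_ia_i\nu(x_i)$ also obeys the bounds in Eq.~(\ref{A5}). So Lemma 6 applies to $\nu$ with constant $\Gamma^{2k}$. By Eq.~(\ref{A4}), it gives $\sigma\geq0$ with
\[
f(x)/D'\leq\langle x|\sigma|x\rangle\leq f(x)+r/N\,,\quad D'=2\Gamma_0\Gamma^{2k}\,.
\]

\stm{Step 5} Let $\sigma_+$ be the positive part of $\sigma-r/N$. Evaluating the last bound on an eigenbasis of $\sigma$ and using Lemma 1, we find $\tr\sigma_+\leq K$. Therefore
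\[
\rho=\frac{\sigma_+}K+\Big(1-\frac{\tr\sigma_+}K\Big)\frac1N
\]
is a density operator. Since $\sigma_+\leq\sigma\leq\sigma_+ +r/N$, every $x\in B$ satisfies
\begin{align*}
\langle x|\rho|x\rangle&\leq f(x)/K+2r/N\leq p_B(x)+2r/N\,,\\
p_B(x)&\leq D'\langle x|\sigma|x\rangle\leq KD'\big(\langle x|\rho|x\rangle+r/N\big)\,.
\end{align*}
As $k\leq3\ln N/\ln r$, we have $KD'\leq(2K)^{c\ln N/\ln r}$ for an absolute constant $c$. Summing over the outcomes of $P$ proves Eq.~(\ref{main3}). $\Box$

\begin{thebibliography}{99}
\bibitem{Born} M. Born, Z. Phys. {\bf 37}, 863 (1926).
\bibitem{Gleason} A. M. Gleason, J. Math. Mech. {\bf 6}, 885 (1957).
\bibitem{LS} F. Logiurato and A. Smerzi, {\it Born Rule and Noncontextual Probability}, arXiv preprint (February 2012).
\bibitem{Deutsch} D. Deutsch, Proc. R. Soc. Lond. A {\bf 455}, 3129 (1999).
\bibitem{Zurek} W. H. Zurek, Phys. Rev. A {\bf 71}, 052105 (2005).
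\bibitem{Piron} C. Piron, {\it Foundations of Quantum Physics} (Benjamin, Reading, 1976).
\bibitem{CKM} R. Cooke, M. Keane and W. Moran, Math. Proc. Cambridge Philos. Soc. {\bf 98}, 117 (1985).
\bibitem{Christensen} E. Christensen, Commun. Math. Phys. {\bf 86}, 529 (1982).
\bibitem{BW} L. J. Bunce and J. D. M. Wright, Bull. Amer. Math. Soc. {\bf 26}, 288 (1992).
\bibitem{Busch} P. Busch, Phys. Rev. Lett. {\bf 91}, 120403 (2003).
\bibitem{CFMR} C. M. Caves, C. A. Fuchs, K. K. Manne and J. M. Renes, Found. Phys. {\bf 34}, 193 (2004).
\bibitem{WW} V. J. Wright and S. Weigert, {\it A Gleason-type theorem for qubits based on mixtures of projective measurements}, arXiv:1808.08091.
\bibitem{MW} A. Montina and S. Wolf, {\it Generalized Gleason theorem and finite amount of information for the context}, arXiv:2206.11830.
\bibitem{Tai} Y.-T. Tai, A. J. Hanson, G. Ortiz and A. Sabry, {\it Quantum Interval-Valued Probability: Contextuality and the Born Rule}, arXiv:1712.09006.
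\bibitem{Kania} T. Kania, {\it Approximate homomorphisms on orthomodular lattices}, arXiv:2608.08723.
\bibitem{KR} N. J. Kalton and J. W. Roberts, Trans. Amer. Math. Soc. {\bf 278}, 803 (1983).
\bibitem{Pitowsky} I. Pitowsky, J. Math. Phys. {\bf 39}, 218 (1998).
\bibitem{Aaronson} S. Aaronson, {\it Is quantum mechanics an island in theoryspace?}, arXiv:quant-ph/0401062.
\bibitem{BBJ} N. Bao, A. Bouland and S. P. Jordan, {\it Grover search and the no-signaling principle}, arXiv:1511.00657.
\bibitem{DP} C. Dwork, F. McSherry, K. Nissim and A. Smith, in {\it Theory of Cryptography}, Lecture Notes in Computer Science {\bf 3876}, 265 (2006).
\bibitem{BKN} J. J. Benedetto, P. J. Koprowski and J. S. Nolan, {\it A Generalization of Gleason's Frame Function for Quantum Measurement}, arXiv:2001.06738.
\bibitem{Rubin} M. P. Rubin, {\it Unitary-orbit classification and a refinement theorem for context-independent projective probabilities}, arXiv:2608.16936.
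\bibitem{Kwapien} S. Kwapie\'n, Studia Math. {\bf 44}, 583 (1972).
\end{thebibliography}

\end{document}
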